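# Which integers are multidegrees? Segre classes, Cremona transformations and integral realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multidegrees of a subvariety of $\mathbb P^n\times\mathbb P^n$ form a log-concave sequence. Huh proved the converse up to an unspecified multiple. We remove the multiple, in every dimension, outside a boundary layer of polynomially small width, and we show that such a layer is necessary. This determines, up to a set of density zero, the Segre classes of subschemes of $\mathbb P^n$ cut out in a given large degree and the multidegrees of Cremona transformations. Huh's conjecture for $\mathbb P^3\times\mathbb P^3$ is false, but it holds outside the layer. For an arbitrary product of projective spaces, we show that every large integral class well inside the cone of realizable classes is itself realizable.

## 1. Introduction

We work over $\mathbb C$. Varieties are reduced and irreducible. A homology class is *realizable* if it is the class of a subvariety. The *multidegrees* of an $n$-dimensional subvariety $X\subset\mathbb P^n\times\mathbb P^n$ are
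$$d_k=\int_X h_1^{n-k}h_2^{k},\qquad 0\le k\le n,$$
and we then call the sequence $(d_0,\dots,d_n)$ realizable. If $d_0=1$, then $X$ is the graph of a rational map. If $d_0=d_n=1$, it is the graph of a Cremona transformation.

Multidegrees carry the same information as Segre classes. Let $Z\subsetneq\mathbb P^n$ be cut out by forms of degree $d$, and write the push-forward of $s(Z,\mathbb P^n)$ as $\sum s_jh^j$. By [Fu, Prop. 4.4], the map defined by these forms has multidegrees
$$d_k=d^k-\sum_{j=1}^k\binom kj d^{k-j}s_j. \tag{1}$$

Aluffi computed Segre classes of monomial schemes from polytopes [A1] and applied this to multidegrees [A2]. He extended the numerical formula to all subschemes of $\mathbb P^n$ [A3], and then looked for constraints on Segre classes [A4]. We address the inverse problem of which numbers occur. The Khovanskii–Teissier inequalities give the necessary condition $d_k^2\ge d_{k-1}d_{k+1}$. For Cremona transformations, its sufficiency is a classical question; see [Do, Ch. 7].

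### Previous results

* Every positive log-concave integer sequence has a realizable *multiple* (Huh [H1, Thm. 21], using Shephard's simplices [Sh]). This does not decide whether a rational map or Cremona transformation exists, since taking a multiple destroys the condition $d_0=1$.
* For $n=2$, every positive log-concave integer sequence is realizable [H2, Thm. 1]. Huh conjectured the same for $n=3$ [H2, Conj. 19].
* Log-concavity suffices for Cremona transformations of $\mathbb P^2$ (de Jonquières) and of $\mathbb P^3$ (Pan [Pa]). It also suffices for quadratic ones of $\mathbb P^4$ (Grassi–Massarenti [GM]).
* The sequence $(1,2,3,4,2,1)$ is not realizable, by a result of Pirio and Russo; see [H2, §5].
* Classes of surfaces in any product of projective spaces are characterized up to a multiple in [HHMWW]. The integral problem is open even for $(\mathbb P^1)^4$ [H3, §1.3].

I know of no earlier result that realizes a positive proportion of the log-concave sequences for $n\ge3$, or of those with $d_0=d_n=1$ for $n\ge4$.

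### New results

**Theorem A.** *For every $n\ge2$ there is a constant $C=C(n)$ with the following property. Let $0<\varepsilon\le\frac12$, and let $d_0,\dots,d_n$ be positive integers with*
$$d_k^2\ge(1+\varepsilon)\,d_{k-1}d_{k+1}\quad(0<k<n),\qquad \max_k d_k\ge\varepsilon^{-C}.$$
*Then $(d_0,\dots,d_n)$ is realizable.*

There is no divisibility hypothesis, and the terms may have very different sizes. In particular, for fixed $n$ and $\varepsilon$, **all but finitely many sequences $(1,d_1,\dots,d_{n-1},1)$ of positive integers with $d_k^2\ge(1+\varepsilon)d_{k-1}d_{k+1}$ are multidegrees of Cremona transformations of $\mathbb P^n$.**

**Corollary B.** *Put $c_n=2^n/(n!\,(n+1)!)$. Fix $n\ge2$ and let $d\to\infty$.*

1. *The number of classes in $A_*\mathbb P^n$ that are push-forwards of Segre classes of subschemes cut out by forms of degree $d$ is asymptotic to $c_n\,d^{\,n(n+1)/2}$.*
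2. *The number of multidegree sequences of Cremona transformations of $\mathbb P^n$ of degree at most $d$ is asymptotic to $c_{n-1}\,d^{\,n(n-1)/2}$.*

*In both cases the proportion of log-concave candidates that occur tends to $1$.*

The polynomial threshold in Theorem A is of the right kind.

**Proposition C.** *For $d\ge3$, the strictly log-concave sequence $(1,\,d,\,d^2-1,\,d^3-3d+3)$ is not realizable. For every $n\ge4$, infinitely many strictly log-concave sequences with $d_0=d_n=1$ are not realizable. In Theorem A one must have $C(n)\ge 3/2$ for $n\ge3$.*

Thus $(1,3,8,21)$ disproves Huh's conjecture, and $(1,3,8,21,1)$ shows that Pan's theorem does not extend to $\mathbb P^4$.

Now let $Y=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_s}$ with $s\ge2$ and all $n_i\ge1$, and let $0<k<\dim Y$. Let $\mathcal V\subset H_{2k}(Y,\mathbb R)$ be the closure of the set of positive multiples of realizable classes.

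**Theorem D.** *If $\mathcal C$ is a closed cone with $\mathcal C\smallsetminus\{0\}\subset\operatorname{int}\mathcal V$, then all but finitely many integral classes in $\mathcal C$ are realizable.*

For surfaces, $\mathcal V$ is known by [HHMWW]. In $(\mathbb P^1)^4$ its interior consists of the positive vectors $(p_{ij})$ for which $\sqrt{p_{12}p_{34}}$, $\sqrt{p_{13}p_{24}}$, $\sqrt{p_{14}p_{23}}$ are the sides of a nondegenerate triangle.

Theorem D does not imply Theorem A, because large classes with $d_0=1$ approach the boundary of $\mathcal V$ in direction. We do not classify the realizable classes inside the boundary layer.

### Method

We prove Theorem A with maps that are monomial except in one coordinate. Their multidegrees are mixed volumes of three lattice polytopes. Section 3 gives a family of real polytopes whose mixed volumes are *exactly* the required numbers. Sections 4 and 5 construct a lattice containing the vertices of one member of this family. Each new coordinate requires solving bilinear congruences inside a box, which Weil's bound for Kloosterman sums permits. The moduli are auxiliary primes that we choose, so the arithmetic of the $d_k$ causes no obstruction.

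## 2. Preliminaries

Implied constants depend only on $n$. Mixed volumes in $\mathbb R^N$ are normalized by $\operatorname{MV}(K,\dots,K)=N!\operatorname{vol}K$, and $K[j]$ denotes $j$ copies of $K$. Besides the theorems of Bertini and Kleiman [Kl], we use the following.

* **Bernstein** [Be]. Let $\Lambda\subset\mathbb R^N$ be a lattice. Then $N$ general Laurent polynomials with given supports in $\Lambda$, whose convex hulls are $K_1,\dots,K_N$, have $\operatorname{MV}(K_1,\dots,K_N)/\operatorname{covol}\Lambda$ common zeros in $\operatorname{Hom}(\Lambda,\mathbb C^*)$.
* **Weil** [IK, Ch. 11]. For a prime $e$ and $(A,B)\ne(0,0)$ in $\mathbb F_e^2$,
$$\Big|\sum_{y\in\mathbb F_e^*}\exp\big(2\pi i(Ay+By^{-1})/e\big)\Big|\le2\sqrt e.$$
* **Erdős–Turán–Koksma** [DT, Thm. 1.21]. For $x_1,\dots,x_J\in(\mathbb R/\mathbb Z)^s$ and any integer $H\ge1$, the proportion of the $x_j$ lying in a box differs from the volume of the box by
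$$O_s\Big(\frac1H+\sum_{0<|a|_\infty\le H}\Big|\frac1J\sum_j\exp(2\pi i\,a\cdot x_j)\Big|\Big).$$
* **Hoheisel** [IK, Ch. 10]. There is $\beta<1$ such that, for large $x$ and $x^\beta\le h\le x$, the interval $[x,x+h]$ contains $\gg h/\log x$ primes.

**Lemma 1.** *If a positive sequence $(d_0,\dots,d_n)$ with $n\ge2$ is realizable, then so are $(d_0,\dots,d_{n-1})$ and $(d_1,\dots,d_n)$.*

*Proof* (compare [H2, Lemma 16]). Cut $X$ by a general hyperplane in the first factor. By Bertini we get a variety $X'\subset\mathbb P^{n-1}\times\mathbb P^n$ with multidegrees $d_0,\dots,d_{n-1}$. Project the second factor from a general point. This is a morphism on $X'$, and it separates the $d_0$ points of a general fibre over $\mathbb P^{n-1}$. So it is birational onto its image and preserves the multidegrees. The other assertion is symmetric. ∎

*Proof of Proposition C.* Strict log-concavity follows from $d^2>d^2-1$ and
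$$(d^2-1)^2-d(d^3-3d+3)=d^2-3d+1>0.$$
A realization would be the graph of a map $\mathbb P^3\dashrightarrow\mathbb P^3$ given by forms of degree $d$ without common factor. Two general members of this system meet in a moving curve of degree $d^2-1$ together with base curves. Hence the base locus contains a line. On the blow-up of that line, $dh-E$ is base point free. Therefore
$$d_3\le(dh-E)^3=d^3-3d+2,$$
a contradiction.

For $n\ge4$, continue the sequence by $d_k=\lfloor d^3/2^{(k-3)^2}\rfloor$ for $4\le k<n$, and $d_n=1$. By Lemma 1 it is not realizable. For large $d$ these sequences satisfy $d_k^2\ge(1+\varepsilon)d_{k-1}d_{k+1}$ with $\varepsilon=1/(2d^2)$, and $\max d_k\sim d^3$. Hence $C(n)\ge3/2$. ∎

Sections 3–6 prove the following special case of Theorem A.

**Proposition 2.** *For $n\ge2$ there is $C_1=C_1(n)$ such that the following holds. Let $0<\varepsilon\le\frac12$, and let $d_0,\dots,d_n$ be positive integers with $d_k^2\ge(1+\varepsilon)d_{k-1}d_{k+1}$. If $d_1/d_0$ and $d_{n-1}/d_n$ both exceed $\varepsilon^{-C_1}$, then the sequence is realizable.*

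*Proposition 2 implies Theorem A.* Put $D=\max d_k$. Log-concavity and $d_0,d_n\ge1$ give
$$d_k\ge D^{1/n}\qquad(0<k<n). \tag{2}$$
Let $L=\varepsilon^{-\max(C_1(n),\,C_1(n+1),\,C_1(n+2))}$, and take $C$ so large that $D^{1/n}\ge2L^2$.

If $d_1\le Ld_0$, then $d_0\ge2L$, so $d_0^2\ge2d_1$. In this case put a term $1$ at the front of the sequence. Likewise, if $d_{n-1}\le Ld_n$, put a term $1$ at the end. Proposition 2 applies to the resulting sequence, and Lemma 1 removes the added terms. ∎

## 3. An exact mixed volume formula

Fix a sufficiently small constant $\delta_0=\delta_0(n)>0$ and put
$$N=n-1,\quad \theta=(1+\varepsilon)^{1/8},\quad \delta=\delta_0\varepsilon,$$
$$u_j=\delta^{N+1-j},\quad v_j=\delta^j,\quad \tau=\delta^{N+1}.$$
Let $\rho_l,\mu_l$ ($1\le l\le N$) be positive real numbers. Put $\nu_l=\mu_l/\rho_l$ and $\mu_{N+1}=\nu_0=1$. Assume
$$\mu_l\ge\theta^2\mu_{l+1},\qquad \nu_l\ge\theta^2\nu_{l-1}\qquad(1\le l\le N). \tag{3}$$

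For $k\le N$, call vectors $p_j,q_j,m_j\in\mathbb R^k$ ($1\le j\le k$) *admissible* if their $l$-th coordinates are as follows.

| | $l<j$ | $l=j$ | $l>j$ |
|---|---|---|---|
| $p_j$ | in $[u_j\rho_l,\,2u_j\rho_l]$ | $\rho_l$ | $0$ |
| $q_j$ | $0$ | $1$ | in $[v_j,\,2v_j]$ |
| $m_j$ | in $[0,\tau\mu_l]$ | $\mu_l$ | in $[0,\tau\mu_l]$ |

For admissible vectors in $\mathbb R^N$, put
$$P=\operatorname{conv}(0,p_1,\dots,p_N),\qquad Q=\operatorname{conv}(0,q_1,\dots,q_N),$$
$$M=\operatorname{conv}(P,Q,m_1,\dots,m_N).$$

**Proposition 3.** *For $1\le k\le N$,*
$$\operatorname{MV}\big(P[k-1],\,M,\,Q[N-k]\big)=\rho_1\cdots\rho_{k-1}\,\mu_k .$$

*Proof.* Expansion along row $k$ shows that the right side equals
$$\det(p_1,\dots,p_{k-1},m_k,q_{k+1},\dots,q_N).$$
This is a mixed volume of segments contained in the respective polytopes, which gives the inequality $\ge$. For the reverse inequality, we put translates of suitable dilates of $P,M,Q$ inside one convex body of the right volume.

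*Rescaling.* Put $\sigma=\nu_k/\theta$ and $\gamma=\mu_k/\theta$. Define
$$\kappa_l=\sigma\rho_l\ \ (l<k),\qquad \kappa_k=\mu_k,\qquad \kappa_l=\gamma\ \ (l>k).$$
By (3), for each $l$, the other two of the three numbers $\sigma\rho_l,\mu_l,\gamma$ are at most $\kappa_l/\theta$. The numbers $\rho_l$ and $1$ are also at most $\kappa_l/\theta$.

Divide the $l$-th coordinate by $\kappa_l$. Let $B$ be the matrix whose columns, in these new coordinates, are
$$\sigma p_1,\dots,\sigma p_{k-1},\ m_k,\ \gamma q_{k+1},\dots,\gamma q_N .$$
Its diagonal entries are $1$. Its off-diagonal entries are at most $2\delta u_k$ in rows $l<k$, zero in row $k$, and at most $2\delta v_k$ in rows $l>k$. Hence, for $z=O(1)$, the vector $x=B^{-1}z$ satisfies
$$x_l=z_l+O(\delta u_k)\ \ (l<k),\qquad x_k=z_k,\qquad x_l=z_l+O(\delta v_k)\ \ (l>k). \tag{4}$$

*The enclosing body.* Work in the coordinates $x$. Let $S_-,S_0,S_+$ be the standard simplices in the three coordinate blocks $l<k$, $l=k$, $l>k$. Let $a\in S_-$ have all coordinates in its block equal to $u_k/2$. Let $a'\in S_+$ have all coordinates in its block equal to $v_k/2$. Put
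$$K=\operatorname{conv}\big((S_--a)\cup S_0\cup(S_+-a')\big).$$
The gauge function $g$ of $K$ is the sum of the gauges of the three pieces. The identity $N!\operatorname{vol}K=\int \exp(-g)$, applied also to each piece, gives $N!\operatorname{vol}K=1$ in the coordinates $x$.

A vector in the first block lies in $t(S_--a)$ exactly when
$$x_l\ge-tu_k/2\ \text{ for all } l<k,\qquad \sum_{l<k} x_l\le t\big(1-(k-1)u_k/2\big).$$
So a bounded vector with all $x_l\ge-O(\delta u_k)$ has gauge at most $\sum_{l<k}|x_l|+O(\delta)$. The last block is similar. Since $\delta_0$ is small, it follows that $x\in K$ whenever
$$\begin{gathered}x_l\ge-O(\delta u_k)\ (l<k),\qquad x_k\ge0,\qquad x_l\ge-O(\delta v_k)\ (l>k),\\ \textstyle\sum_l|x_l|\le\theta^{-1}+O(\delta).\end{gathered} \tag{5}$$

*Containment.* Let $z$ be one of the vectors
$$\sigma p_j\ (j\ge k),\qquad \gamma q_j\ (j\le k),\qquad m_j\ (j\ne k),\qquad p_j,\ q_j\ (\text{any }j).$$
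Its rescaled coordinates are nonnegative. The $j$-th is at most $\theta^{-1}$, and the others are $O(\delta)$. By (4), it satisfies (5). Since also $0,m_k\in K$, we get $M\subset K$.

If $z=\sigma p_j$ with $j\ge k$, then $z_l\ge u_k$ for $l<k$, so $x_l\ge u_k/2$ by (4). Thus $x-a$ still satisfies (5). The remaining vertices of $\sigma P$ are those of $S_-$. Hence $\sigma P-a\subset K$.

If $z=\gamma q_j$ with $j\le k$, then $z_l\ge v_k$ for $l>k$. The same argument gives $\gamma Q-a'\subset K$.

By monotonicity and translation invariance, $\operatorname{MV}(\sigma P[k-1],M,\gamma Q[N-k])\le1$ in the coordinates $x$. This is the required upper bound. ∎

## 4. Auxiliary primes

We now assume the hypotheses of Proposition 2, with $D=\max d_k$.

Choose integers $H_N=2^N$ and $H_k=\lceil H_{k+1}/\tau\rceil^{C_2}$ for $1\le k<N$, where $C_2=C_2(n)$ is a large integer. Then $H:=H_1\le\varepsilon^{-O(1)}$. The constant $C_1$ is chosen last. So we may assume that
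$$d_1>Hd_0,\qquad d_{n-1}>Hd_n, \tag{6}$$
and that $D$ exceeds any required fixed power of $H/\varepsilon$.

Call a tuple in an abelian group *$H$-independent* if it satisfies no nontrivial integer relation with coefficients of absolute value at most $H$. Put $r_k=d_k/d_{k-1}$, so that $r_k\ge\theta^8r_{k+1}$.

**Lemma 4.** *Put $e_0=d_0$ and $e_N=d_n$. There are primes $e_1,\dots,e_{N-1}\gg D^{1/n}$ such that:*

1. *$\theta^2r_{k+1}\le e_k/e_{k-1}\le\theta^{-2}r_k$ for $1\le k\le N$;*
2. *for $1\le k\le N-1$, each of the pairs $(e_{k-1},d_k)$ and $(e_{k+1},d_{k+1})$ is $H$-independent modulo $e_k$.*

*Proof.* Put
$$E_k=\min\big(\theta^{-4k}d_k,\ \theta^{-4(N-k)}d_{k+1}\big)\qquad(0\le k\le N).$$
By (6), $E_0=d_0$ and $E_N=d_n$. The ratio $E_k/E_{k-1}$ lies between the corresponding ratios of the two sequences in the minimum. So it lies in $[\theta^4r_{k+1},\theta^{-4}r_k]$. Hence the first assertion holds for any choice of $e_k\in[E_k,\theta^2E_k]$.

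For $1\le k\le N-1$ we have $D^{1/n}\ll E_k\le D$ by (2). By Hoheisel's theorem, the interval $[E_k,\theta^2E_k]$ contains $\gg\varepsilon E_k/\log D$ primes. Choose $e_1,e_2,\dots$ successively among them, subject to the following conditions for all integer pairs $(a,b)\neq(0,0)$ with $|a|,|b|\le H$:

* (i) $e_k\nmid ae_{k-1}+bd_k$;
* (ii) $e_k\nmid d_{k+1}$;
* (iii) if $k\ge2$ and $a\ne0$, then $e_{k-1}\nmid ae_k+bd_k$;
* (iv) if $k=N-1$, then $e_k\nmid ad_n+bd_{n-1}$.

The integers on the right of (i) and (iv) are nonzero. For (iv), and for (i) with $k=1$, this follows from (6). For (i) with $k\ge2$, it holds because $e_{k-1}$ is a prime greater than $H$ that does not divide $d_k$.

Thus (i), (ii) and (iv) exclude $O(H^2\log D)$ primes. Condition (iii) excludes $O(H^2)$ residue classes modulo $e_{k-1}$, hence $O(H^2(1+E_k/e_{k-1}))$ integers in the interval. Since $D$ exceeds a large power of $H/\varepsilon$, some prime remains. Conditions (i)–(iv) give the second assertion. ∎

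Define
$$\rho_k=e_k/e_{k-1},\qquad \mu_k=d_k/e_{k-1},\qquad\text{so that}\quad \nu_k=d_k/e_k .$$
These formulas also give $\mu_{N+1}=\nu_0=1$. We have $\mu_k/\mu_{k+1}=\rho_k/r_{k+1}$ and $\nu_k/\nu_{k-1}=r_k/\rho_k$, so (3) holds. Moreover,
$$\rho_1\cdots\rho_{k-1}\mu_k=\frac{d_k}{d_0},\qquad \rho_1\cdots\rho_k=\frac{e_k}{d_0}. \tag{7}$$

## 5. Construction of the lattice

Write $\{t\}\in[0,1)$ for the fractional part of $t$.

**Lemma 5.** *Let $e,e'$ be distinct primes and $H'\le e'$ a positive integer. Let $(\alpha_1,\dots,\alpha_s)$ be $H'$-independent in $\mathbb F_e$. Let $b_0,\dots,b_s$ be integers, with $b_1,\dots,b_s$ not all divisible by $e'$. Then*
$$\sum_{i=1}^s b_i\,e\{y\alpha_i/e\}\equiv b_0\pmod{e'}$$
*holds for at most $O_s(e\,H'^{-1/s})$ values of $y\in\mathbb F_e$.*

*Proof.* Let $\Gamma\subset\mathbb Z^s$ be the lattice of vectors congruent modulo $e$ to a multiple of $\alpha$. The solutions correspond to a subset $\Sigma$ of $\Gamma\cap[0,e)^s$.

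For $0<|a|_\infty\le H'$, the sum $\sum_y\exp(2\pi i\,y\,a\cdot\alpha/e)$ vanishes. By Erdős–Turán–Koksma, $\Gamma$ therefore has covering radius $R=O_s(eH'^{-1/s})$. Approximating closely spaced points of a segment by lattice points shows that $\Gamma$ is generated by vectors of length at most $3R$.

The form $x\mapsto\sum b_ix_i$ is nonzero modulo $e'$ on $e\mathbb Z^s\subset\Gamma$. So it is nonzero on some $g\in\Gamma$ with $|g|\le3R$. The sets $\Sigma+jg$, for integers $0\le j<H'^{1/s}$, are disjoint because the form takes different values on them. They lie in a cube of side $O_s(e)$, which contains $O_s(e)$ points of $\Gamma$. ∎

**Proposition 6.** *There is a lattice $\Lambda\subset\mathbb R^N$ of covolume $1/d_0$ that contains admissible vectors $p_j,q_j,m_j$ $(1\le j\le N)$.*

*Proof.* For $k=1,\dots,N$ we construct a lattice $\Lambda_k\subset\mathbb R^k$ of covolume $1/d_0$ containing admissible vectors $p_j,q_j,m_j$ ($j\le k$). By (7), the group
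$$G_k=\Lambda_k/\langle p_1,\dots,p_k\rangle$$
has order $e_k$. Let $\chi_1,\dots,\chi_k$ be the coordinates on $\mathbb R^k$ with respect to the basis $p_1,\dots,p_k$. They induce characters $G_k\to\mathbb R/\mathbb Z$. For $k<N$ we also require:

* (I$_k$) the $2k$ elements $q_j,m_j$ of $G_k$ are $H_k$-independent;
* (II$_k$) the $2k$ characters $e_{k+1}\chi_j,\ d_{k+1}\chi_j$ of $G_k$ are $H_k$-independent.

Start with $\Lambda_1=d_0^{-1}\mathbb Z$, $p_1=e_1/d_0$, $q_1=1$ and $m_1=d_1/d_0$. If $N>1$, Lemma 4 gives (I$_1$) and (II$_1$).

Suppose the construction is done for some $k<N$. Write $e=e_k$, $e'=e_{k+1}$ and $d=d_{k+1}$. Identify $G_k$ with $\mathbb F_e$, so that $\chi_j(z)\equiv \xi_jz/e\pmod 1$ for some $\xi_j\in\mathbb F_e$.

*Step 1: a family of extensions.* For $y\in\mathbb F_e^*$, put
$$\Lambda_{k+1}=\{(z,t)\in\Lambda_k\times\mathbb R:\ t\equiv yz/e\pmod 1\}.$$
This lattice has covolume $1/d_0$. Lift the old vectors to
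$$(p_j,0),\qquad(q_j,\{yq_j/e\}),\qquad(m_j,\{ym_j/e\}).$$
Let $w,w'\in\Lambda_k$ be the representatives of $e'y^{-1},\,dy^{-1}\in G_k$ whose coordinates $\chi_j$ lie in $[0,1)$. Put
$$p_{k+1}=(w,e'/e),\qquad q_{k+1}=(0,1),\qquad m_{k+1}=(w',d/e).$$
All these vectors lie in $\Lambda_{k+1}$. The last coordinates of the three new vectors are $\rho_{k+1}$, $1$ and $\mu_{k+1}$.

*Step 2: admissibility.* Require, for all $j\le k$,
$$\begin{aligned}
\{yq_j/e\}&\in[v_j,2v_j],&\qquad \chi_j(w)=\{e'\xi_jy^{-1}/e\}&\in[u_{k+1},\tfrac32u_{k+1}],\\
\{ym_j/e\}&\in[0,\tau],&\qquad \chi_j(w')=\{d\,\xi_jy^{-1}/e\}&\in[0,\tau/2].
\end{aligned} \tag{8}$$
The $l$-th coordinate of $w=\sum\chi_j(w)p_j$ lies between $\rho_l\chi_l(w)$ and $\rho_l(1+2N\delta)\max_j\chi_j(w)$. The same holds for $w'$. Since $2N\delta\le\frac13$ and $\mu_l\ge\max(1,\rho_l)$, conditions (8) imply admissibility.

Conditions (8) ask that a point of $(\mathbb R/\mathbb Z)^{4k}$, depending on $y$, lie in a box of volume at least $(\tau/2)^{4N}$. A nonzero frequency vector with entries bounded by $H_k$ gives an exponential sum
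$$\sum_{y\in\mathbb F_e^*}\exp\big(2\pi i(Ay+By^{-1})/e\big).$$
Here $(A,B)\ne(0,0)$ by (I$_k$) and (II$_k$). By Weil and Erdős–Turán–Koksma, the proportion of $y$ satisfying (8) is at least
$$(\tau/2)^{4N}-O\big(H_k^{-1}+H_k^{4N}e^{-1/2}\big)\ \ge\ \tfrac12(\tau/2)^{4N}. \tag{9}$$
If $k+1=N$, this finishes the proof.

*Step 3: independence at the next stage.* Suppose $k+1<N$. Then $e'$ is prime, and $e'\neq e$ by Lemma 4. The map $(z,t)\mapsto et\bmod e'$ identifies $G_{k+1}$ with $\mathbb F_{e'}$.

A failure of (I$_{k+1}$) is a nontrivial relation
$$\sum_{j\le k}\Big(a_j\,e\{yq_j/e\}+b_j\,e\{ym_j/e\}\Big)+a_{k+1}e+b_{k+1}d\equiv0\pmod{e'}$$
with coefficients bounded by $H_{k+1}$. The pair $(e,d)$ is $H$-independent modulo $e'$, so some coefficient with index $j\le k$ is nonzero. By (I$_k$) and Lemma 5, each such relation holds for $O(eH_k^{-1/(2N)})$ values of $y$.

Next consider a nontrivial relation violating (II$_{k+1}$). It has the form $\sum_{j\le k+1}A_j\chi_j'=0$, where the $\chi'_j$ are the new characters and $A_j=a_je_{k+2}+b_jd_{k+2}$. By Lemma 4, $e'\mid A_j$ only if $a_j=b_j=0$. We have
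$$q_{k+1}=\frac e{e'}\Big(p_{k+1}-\sum_{j\le k}\chi_j(w)\,(p_j,0)\Big).$$
Evaluating the relation at $q_{k+1}$ gives
$$\sum_{j\le k}A_j\,e\{e'\xi_jy^{-1}/e\}\equiv A_{k+1}e\pmod{e'}.$$
The integers $A_1,\dots,A_k$ cannot all be divisible by $e'$, for then $A_{k+1}$ would be as well and the relation would be trivial. The tuple $(e'\xi_j)_j$ is $H_k$-independent by (II$_k$). Lemma 5, applied in the variable $y^{-1}$, again leaves $O(eH_k^{-1/(2N)})$ values of $y$.

There are $O(H_{k+1}^{2N})$ possible relations. So the proportion of $y$ for which (I$_{k+1}$) or (II$_{k+1}$) fails is $O(H_{k+1}^{2N}H_k^{-1/(2N)})$. For $C_2$ large, this is less than the bound in (9). A suitable $y$ therefore exists. ∎

## 6. Proof of Proposition 2 and Corollary B

*Proof of Proposition 2.* Take $\Lambda$ and the admissible vectors from Proposition 6. Let $T=\operatorname{Hom}(\Lambda,\mathbb C^*)$, and let $f$ be a general Laurent polynomial with support $M\cap\Lambda$. Define $\Phi:T\times\mathbb A^1\to\mathbb P^n\times\mathbb P^n$ by
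$$\Phi(x,s)=\Big(\big(1:x^{q_1}:\dots:x^{q_N}:s\big),\ \big(1:x^{p_1}:\dots:x^{p_N}:s+f(x)\big)\Big).$$
Let $X$ be the closure of its image.

*The map $\Phi$ is birational onto $X$.* First, $M\cap\Lambda$ generates $\Lambda$. This is clear for $N=1$. For $N\ge2$, the sublattices $\langle q_1,\dots,q_N\rangle$ and $\langle p_1,q_2,\dots,q_N\rangle$ have the coprime indices $d_0$ and $e_1$.

Two points with the same image have the form $(x,s)$ and $(\zeta x,s)$, where $\zeta$ lies in a fixed finite subgroup of $T$ and $f(\zeta x)=f(x)$. For general $x$, this forces $\zeta^m=1$ for all $m\in M\cap\Lambda$. Hence $\zeta=1$.

*The multidegrees.* By Kleiman's theorem, the $k$-th multidegree of $X$ counts the points of $T\times\mathbb A^1$ satisfying $n-k$ general linear equations in the first factor and $k$ in the second.

For $k=0$, this count is the index of $\langle q_1,\dots,q_N\rangle$, which is $d_0$. For $k=n$, it is the index of $\langle p_1,\dots,p_N\rangle$, which is $e_N=d_n$.

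For $1\le k\le N$, Gaussian elimination turns the equations into:

* $N-k$ general equations supported on the vertices of $Q$;
* $k-1$ general equations supported on the vertices of $P$;
* two equations $s=\ell(x)$ and $s+f(x)=\ell'(x)$, with $\ell$ supported in $Q$ and $\ell'$ supported in $P$.

Eliminating $s$ leaves $f+\ell-\ell'=0$. Since $P,Q\subset M$, this is a general equation with support $M\cap\Lambda$. By Bernstein's theorem, Proposition 3 and (7), the number of solutions is
$$d_0\operatorname{MV}\big(P[k-1],M,Q[N-k]\big)=d_k.$$
This proves Proposition 2, and hence Theorem A. ∎

*Proof of Corollary B.* For fixed $d$, formula (1) is a bijection between integer vectors $(s_j)$ and integer vectors $(d_1,\dots,d_n)$. The multidegrees arising from a subscheme are nonnegative and log-concave with no internal zeros, and satisfy $d_0=1$ and $d_1\le d$. Hence the point $(d_k/d^k)_{1\le k\le n}$ lies in
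$$\Omega_n=\{(t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_n):\ 1\ge t_1\ge\dots\ge t_n\ge0\}.$$

Conversely, suppose this point lies in a fixed compact subset of the interior of $\Omega_n$, and that $d$ is large. Theorem A gives a rational map with these multidegrees, defined by forms of degree $d_1\le d$. Multiplying them by one form of degree $d-d_1$ gives the required subscheme.

The boundary of $\Omega_n$ has measure zero. So the count is asymptotic to $\operatorname{vol}(\Omega_n)\,d^{n(n+1)/2}$, where
$$\operatorname{vol}\Omega_n=\int_{1\ge t_1\ge\dots\ge t_n\ge0}\ \prod_i t_i^{\,n-i}\,dt=\prod_{k=1}^n\binom{k+1}2^{-1}=c_n .$$

For Cremona transformations, apply the same argument to $(d_1,\dots,d_{n-1})$ and $\Omega_{n-1}$, with $d_n=1$. On compact subsets of the interior, the remaining inequality $d_{n-1}^2\ge2d_{n-2}$ holds automatically for large $d$. ∎

## 7. Arbitrary products: proof of Theorem D

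The group $H_{2k}(Y,\mathbb Z)$ has rank at least two. It has a basis of classes $[\mathbb P^\alpha]$, where $\mathbb P^\alpha=\prod\mathbb P^{\alpha_i}$, $0\le\alpha_i\le n_i$ and $\sum\alpha_i=k$. Constants in this section may depend on the varieties involved.

**Lemma 7.** *Let $W$ be a smooth projective variety of dimension $k+1$, and let $g:W\to Y$ be a morphism. Suppose that $g_*:N^1(W)_{\mathbb Z}\to H_{2k}(Y,\mathbb Z)$ is onto, and that $v=g_*A$ for an ample real class $A$. Then all sufficiently large integral classes in some open cone around $v$ are realizable.*

*Proof.* Let $u=tv+w$ be integral, with $|w|\le\eta t$. Using a splitting of $g_*$ and rounding within its kernel, we find an integral class
$$L=t\big(A+O(\eta)\big)+O(1)\qquad\text{with}\quad g_*L=u .$$
Fix a very ample class $A_0$. For $\eta$ small and $t$ large, $L-K_W-(k+3)A_0$ is nef. Hence $L$ is very ample [La, Ex. 1.8.23], and a general member of $|L|$ is a variety.

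The morphism $g$ is generically finite, since otherwise $g_*$ would have rank at most one. The pairs of distinct points in a common finite fibre of $g$ form a set of dimension at most $k+1$. Containing such a pair imposes two conditions on $|L|$. So a general member contains at most a $(k-1)$-dimensional family of these pairs. It therefore maps birationally onto its image, which has class $u$. ∎

By compactness, it suffices to construct $(W,g)$ as in Lemma 7 for each $v\in\operatorname{int}\mathcal V$. We will use the following elementary fact twice. For a fixed open cone $U$, the condition on a linear map $\psi$ that it be onto and satisfy $v\in\psi(U)$ is an open condition.

**Step 1: an open cone of operators.** Let $\lambda(t)$ act on each factor $\mathbb P^{n_i}$ by $\operatorname{diag}(1,t,\dots,t^{n_i})$. As $t\to0$, the graph of $\lambda(t)$ undergoes the standard degeneration of the diagonal to a union of products $\prod_i\mathbb P^{n_i-\beta_i}\times\prod_i\mathbb P^{\beta_i}$, one for each $\beta$ with $0\le\beta_i\le n_i$.

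Let $\mathcal Y$ be a projective resolution of the closure of $\{(y,t,\lambda(t)y)\}$ in $Y\times\mathbb P^1\times Y$, which is an isomorphism over $t\ne0,\infty$. Let $\pi:\mathcal Y\to Y\times\mathbb P^1$ and $q:\mathcal Y\to Y$ be the projections. For $B\in N^1(\mathcal Y)_{\mathbb R}$, define an operator on $H_{2k}(Y,\mathbb R)$ by
$$T_Bu=q_*\big(B\cdot\pi^*(u\times[\mathbb P^1])\big).$$
For a general fibre $F$ over $\mathbb P^1$, $T_F$ is the identity. A divisor lying over the limit component with $\beta=\alpha$ gives a positive multiple of the coordinate projection onto $[\mathbb P^\alpha]$. Therefore $B\mapsto T_Bu$ is onto whenever all coordinates of $u$ are positive.

Choose an ample class $B_0$ so close to the nef class $F$ that $w=T_{B_0}^{-1}v$ lies in $\operatorname{int}\mathcal V$. In particular, $w$ has positive coordinates. Approximate $w$ by a positive multiple of the class of a variety $X$. By the openness remark, we may arrange that:

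* all coordinates of $[X]$ are positive;
* $B\mapsto T_B[X]$ is onto and sends some ample class to $v$.

**Step 2: divisors generating the lattice.** We construct a smooth projective model $W_1$ of $X\times\mathbb P^1$, with its projection $t:W_1\to\mathbb P^1$ and a morphism $f:W_1\to Y$, such that:

* a general fibre of $t$ pushes forward to $[X]$;
* for each $\alpha$, some prime divisor $D_\alpha$ in a fibre of $t$ pushes forward to $[\mathbb P^\alpha]$.

Fix $\alpha$. The coefficient of $[\mathbb P^\alpha]$ in $[X]$ is positive. So a general product of linear projections $X\dashrightarrow\mathbb P^\alpha$ is étale at a general point $x$. Choose homogeneous coordinates $z_{ij}$ on the factors such that $x=(1:0:\dots:0)$ in each factor, and such that the functions $z_{ij}/z_{i0}$ with $1\le j\le\alpha_i$ are local parameters on $X$ at $x$.

Choose distinct numbers $t_\alpha\in\mathbb C$. Let $g_\alpha(t)$ be the tuple of matrices that fixes $z_{ij}$ for $1\le j\le\alpha_i$ and multiplies the other coordinates by $t-t_\alpha$. Blow up $X\times\mathbb P^1$ at $(x,t_\alpha)$. On the exceptional $\mathbb P^k$, the map $(y,t)\mapsto g_\alpha(t)y$ becomes
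$$\big(t-t_\alpha:\ z_{i1}/z_{i0}:\dots:z_{i\alpha_i}/z_{i0}:\ 0:\dots:0\big)_i .$$
This is birational onto a copy of $\mathbb P^\alpha$. It depends only on $g_\alpha$ modulo $(t-t_\alpha)^2$.

By interpolation, choose a tuple of polynomial matrices $G(t)$ that is congruent to $g_\alpha$ modulo $(t-t_\alpha)^2$ for every $\alpha$ and is the identity at one further point. Resolving the map $(y,t)\mapsto G(t)y$ on a smooth model dominating these blow-ups gives $W_1$ and $f$.

**Step 3: combining the two families.** For a positive integer $\ell$, consider $(f,t^\ell):W_1\to Y\times\mathbb P^1$. It pushes $[W_1]$ forward to
$$\ell\,[X]\times[\mathbb P^1]+f_*[W_1]\times[\mathrm{pt}].$$
Compose this map with a general element of $\operatorname{Aut}^0(Y\times\mathbb P^1)$, and form
$$W=W_1\times_{Y\times\mathbb P^1}\mathcal Y .$$
By Kleiman's theorem, this fibre product is transverse and smooth of pure dimension $k+1$, and no component lies over $0$ or $\infty$. Hence $W$ is irreducible and birational to $W_1$. Let $g:W\to Y$ be induced by $q$. For $B\in N^1(\mathcal Y)_{\mathbb R}$,
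$$\frac1\ell\, g_*(B|_W)=T_B[X]+\frac1\ell\,q_*\big(B\cdot\pi^*(f_*[W_1]\times[\mathrm{pt}])\big).$$

For large $\ell$, Step 1 and the openness remark show that this linear map is onto and sends some ample class to $v$. Ample classes on $\mathcal Y$ pull back to nef classes on $W$. So $v$ is an interior point of $g_*(\operatorname{Nef}W)$. For a sufficiently small ample class $A'$ on $W$, the class $v-g_*A'$ is then the image of a nef class. Hence $v$ is the image of an ample class.

Finally, because the translate is general, each $D_\alpha$ lies over a point different from $0$ and $\infty$. There $W\to W_1$ is an isomorphism, and $g|_{D_\alpha}$ is $f|_{D_\alpha}$ followed by an element of $\operatorname{Aut}^0(Y)$. Thus $g_*[D_\alpha]=[\mathbb P^\alpha]$, and $g_*$ is onto over $\mathbb Z$. Lemma 7 applies, and Theorem D follows. ∎
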